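\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}

\subjclass[2020]{Primary 37A17; Secondary 60B15, 22F30}

\title[Non-rigid random walks with polynomial tails]{Non-rigid random walks with polynomial tails on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge 2$ we construct a probability measure of full support on $\SL_d(\R)$, with finite $L^p$-moment for $p=1/200$, that has uncountably many non-atomic and non-invariant ergodic stationary measures on $\SL_d(\R)/\SL_d(\Z)$. Thus the Benoist--Quint classification, which holds under an $L^1$-moment by work of Eskin--Lindenstrauss, fails for walks with polynomial tails. The same walk tends to infinity almost surely from an uncountable dense set of starting points. This answers a question of P\'eneau--Sert on full escape of mass under an $L^p$-moment.
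\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$, put $G=\SL_d(\R)$, and identify $X=G/\SL_d(\Z)$ with the set of lattices of covolume one in $\R^d$. A probability measure $\mu$ on $G$ drives a random walk on $X$, whose position after $n$ steps from $x$ has law $\mu^{*n}*\delta_x$. A probability measure $\nu$ on $X$ is \emph{stationary} if $\mu*\nu=\nu$, and \emph{ergodic} if it is extremal among such measures. We call $\mu$ \emph{Zariski-dense} if its support generates a Zariski-dense semigroup. It has \emph{finite $L^p$-moment} if $\int(\log\|g\|)^p\,d\mu(g)<\infty$. Below, $(\gamma_n)_{n\ge1}$ denotes an i.i.d.\ sequence with law $\mu$.

Benoist--Quint \cite{BQ11} proved that if $\mu$ is Zariski-dense and compactly supported, then every ergodic stationary measure is either the Haar measure or the uniform measure on a finite orbit. Eskin--Lindenstrauss \cite{EL} extended this to measures with finite $L^1$-moment. The role of moment assumptions in this theory was raised in \cite[Question 2]{BQ12}. Our first result shows that the classification does not extend to all walks with polynomial tails.

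\begin{theorem}[Non-homogeneous stationary measures]\label{thm:stationary}
There is a probability measure $\mu$ on $G$, with support equal to $G$ and with finite $L^p$-moment for $p=1/200$, that has uncountably many ergodic stationary measures $\nu$ on $X$ with the following properties.
\begin{enumerate}
\item The measure $\nu$ has no atoms and is carried by a set of Hausdorff dimension zero. It is not invariant under the support of $\mu$.
\item For some $x\in X$, the sequence $\gamma_1\cdots\gamma_n x$ converges almost surely and its limit has law $\nu$. In particular $\mu^{*n}*\delta_x\to\nu$.
\end{enumerate}
\end{theorem}

By (2), the equidistribution theorem of \cite{BQ13}, extended to the $L^1$ case by B\'enard--de Saxc\'e \cite[Theorem C]{BdS}, fails as well.

The other basic result of the theory is recurrence: a Zariski-dense walk loses no mass at infinity. This is due to Eskin--Margulis \cite{EM} under an exponential moment and to B\'enard--de Saxc\'e \cite[Theorem A]{BdS} under an $L^1$-moment. The closest earlier work to ours is that of P\'eneau--Sert \cite{PS}, who showed that some assumption is needed here. They built transient Zariski-dense walks with no $L^p$-moment. For each $p<1$ they also built a walk with finite $L^p$-moment for which a positive proportion of the mass escapes. They asked whether all the mass can escape under an $L^p$-moment. It can. We write $\delta(x)$ for the length of a shortest non-zero vector of $x$; by Mahler's criterion, $x_n\to\infty$ in $X$ if and only if $\delta(x_n)\to0$.

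\begin{theorem}[Full escape under an $L^p$-moment]\label{thm:escape}
The measure $\mu$ in Theorem \ref{thm:stationary} can be chosen so that, for some uncountable dense set $S\subset X$, the following holds almost surely. For every $x\in S$ and all large $n$,
\[
\delta(\gamma_1\cdots\gamma_n x)\le e^{-n}\qquad\text{and}\qquad\delta(\gamma_n\cdots\gamma_1x)\le e^{-n}.
\]
In particular, $\mu^{*n}*\delta_x(M)\to0$ for every $x\in S$ and every compact $M\subset X$.
\end{theorem}

The proof also shows that such measures $\mu$ are weakly dense among all probability measures on $G$.

\bigskip

Both theorems come from one deterministic statement, Proposition \ref{prop:reset}. After a tiny perturbation of a finite set of matrices and of a starting point $x$, we find a matrix $\sigma$ that \emph{resets} the walk: for every word $W$ of length at most $n$ in these matrices and $\sigma$, the lattice $\sigma Wx$ is close to a prescribed target. There are exponentially many such words, yet $\log\|\sigma\|$ is polynomial in $n$. This bound is what gives the $L^p$-moment.

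The construction of $\sigma$ has three ingredients.
\begin{itemize}
\item We replace the given matrices by multiples with integer entries, whose residues modulo a large prime power can be prescribed freely. A matrix $\sigma$ that is trivial modulo their determinants then acts on the lattice from the right, by a rule that depends only on these residues.
\item The lattice that cancels a given word is described by one vector modulo a power of $3$. This vector is the value at $z=3$ of a polynomial with controlled coefficients.
\item The residues produce the value of the same polynomial at a large number $z=T$. Multiplication by a fixed integer converts one value into the other.
\end{itemize}

Several ideas are borrowed. Approximating $\mu$ by rational measures at a sparse sequence of scales is taken from \cite{PS}; the successive perturbations are also in the spirit of Anosov--Katok \cite{AK}. Organizing a walk by its record increments is used in \cite{PS}, and earlier by Frisch--Hartman--Tamuz--Vahidi Ferdowsi \cite{FHTV} and Erschler--Kaimanovich \cite{EK} to construct non-trivial boundaries. Storing a polynomial in the digits of an integer is Kronecker's substitution.

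\bigskip

We have not optimized the exponent $1/200$, and our argument does not reach $p$ close to $1$. We do not know whether the two theorems hold for every $p<1$. Also, our measures $\mu$ are not symmetric.

\section{Preliminaries on integer lattices}

This section fixes notation and proves four elementary lemmas. Constants implied by $\ll$ and $O(\cdot)$ depend only on $d$.

We use the Euclidean norm and its operator norm, so $1\le\|g^{-1}\|\le\|g\|^{d-1}$ for $g\in G$. The matrix units are $E_{ij}$, and $U(\rho)=\{h\in G:\|h-I\|\le\rho\}$. For a real matrix $M$ with $\det M>0$, put $\overline M=(\det M)^{-1/d}M$. For a lattice $L\subset\R^d$, let $[L]\in X$ be its rescaling to covolume one. Then $[ML]=\overline M[L]$.

If $\|a_i\|\ge1$ and $\|a_i'-a_i\|\le\eps\le1/l$ for $1\le i\le l$, then expanding the product gives
\begin{equation}\label{eq:product}
\|a'_1\cdots a'_l-a_1\cdots a_l\|\le 2l\eps\,\|a_1\|\cdots\|a_l\|.
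\end{equation}

\begin{Def}[Cyclic lattices]
For an integer $N\ge1$ and $v\in\Z^d$, put $L_N(v)=\Z v+N\Z^d$. For vectors or matrices modulo $N$, we write $v\sim v'$ if they differ by a unit of $\Z/N\Z$.
\end{Def}

The lattice $L_N(v)$ depends only on the class of $v$ for $\sim$, and $\gamma L_N(v)=L_N(\gamma v)$ for $\gamma\in\SL_d(\Z)$. If the last coordinate of $v$ is prime to $N$, then $v\sim(\alpha,1)$ for some $\alpha\in\Z^{d-1}$. In that case $L_N(v)$ has index $N^{d-1}$ in $\Z^d$, and
\begin{equation}\label{eq:horo}
L_N(\alpha,1)=D_N\,u_{\alpha/N}\,\Z^d,\qquad
D_t:=\begin{pmatrix}tI_{d-1}&0\\0&1\end{pmatrix},\quad
u_\beta:=\begin{pmatrix}I_{d-1}&\beta\\0&1\end{pmatrix}.
\end{equation}
Note that $u_\beta\Z^d$ depends only on $\beta$ modulo $\Z^{d-1}$, and that $D_tu_\beta=u_{t\beta}D_t$.

\begin{Lem}\label{lem:gauss}
There is an integer $m=m(d)$ with the following properties.
\begin{enumerate}
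\item Every $g\in G$ is a product of $m$ elementary matrices $I+tE_{ij}$, $i\neq j$, each of norm at most $(2\|g\|)^m$.
\item Let $N$ be a prime power and let $\Delta\ge1$ be prime to $N$. Every element of $\SL_d(\Z/N\Z)$ lifts to some $\sigma\in\SL_d(\Z)$ with $\sigma\equiv I\bmod\Delta$ and $\|\sigma\|\le(N\Delta)^m$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use Gaussian elimination. The first column has an entry of absolute value at least $(\sqrt d\,\|g^{-1}\|)^{-1}$ in case (1), and an entry that is a unit in case (2). Using this entry, at most two row operations place a $1$ in the upper left corner. We then clear the first row and column and argue by induction on $d$. The number of operations is bounded. In case (1), each of them raises $2\|g\|$ at most to a bounded power. In case (2), lift the parameter of each elementary factor to a multiple of $\Delta$ in $[0,N\Delta)$.
\end{proof}

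The next lemma approximates elements of $G$ by integer matrices whose products all define cyclic lattices.

\begin{Lem}[Codes]\label{lem:code}
For every $P\ge1$ there is a power $q\ge3$ of $3$, with $\log q\ll P$, such that the following holds. For every $g\in G$ with $\log\|g\|\le P$, there is an integer matrix $B$, called a \emph{code} of $g$, such that
\[
\det B=q^{d-1},\quad qB^{-1}\text{ is integral},\quad B\equiv E_{dd}\bmod 3,\quad\|\overline B-g\|\le e^{-P}.
\]
If $B$ is a product of $j$ codes and the last coordinate of $v\in B\Z^d$ is prime to $3$, then $B\Z^d=L_{q^j}(v)$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:gauss}, we can write $g^{-1}=h_1h_1'\cdots h_mh_m'$, where the $h_i$ are upper and the $h_i'$ are lower unipotent, all of norm $e^{O(P)}$. Let $t\ge3$ be a power of $3$ and let $C_0=\sum_{i<d}E_{i,i+1}$. Choose upper triangular integer matrices $C_i$ and lower triangular integer matrices $C_i'$, with all diagonal entries equal to $t$, such that
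\[
C_i=th_i+O(1),\qquad C_i'=th_i'+O(1),\qquad C_i\equiv C_0,\quad C_i'\equiv C_0^{\mathsf T}\pmod 3.
\]
The product $C=C_1C_1'\cdots C_mC_m'$ has determinant $q:=t^{2md}$. Since $C_0C_0^{\mathsf T}=I-E_{dd}$ is idempotent, $C\equiv I-E_{dd}\bmod3$. So the adjugate $B=\adj C=qC^{-1}$ has the first three properties.

By \eqref{eq:product}, $\|\overline C-g^{-1}\|\le e^{O(P)}/t$ once $t$ is large. Taking adjugates gives $\|\overline B-g\|\le e^{O(P)}/t$. A suitable $t=e^{O(P)}$, independent of $g$, gives the fourth property.

Finally, if $B$ is a product of $j$ codes, then $q^jB^{-1}$ is integral. Hence $L_{q^j}(v)\subset B\Z^d$, and both lattices have index $q^{j(d-1)}$ in $\Z^d$.
\end{proof}

\begin{Lem}[Commutation]\label{lem:commute}
Let $M$ be an integer matrix with $\det M\ne0$. If $\sigma\in\SL_d(\Z)$ and $\sigma\equiv I\bmod\det M$, then $M^{-1}\sigma M\in\SL_d(\Z)$.
\end{Lem}

\begin{proof}
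We have $M^{-1}\sigma M=I+(\adj M)\,\frac{\sigma-I}{\det M}\,M$.
\end{proof}

\begin{Lem}[Change of base]\label{lem:base}
Let $J\ge1$ and let $T>1$ be a power of a prime $\ell$. There is an integer $\theta$ prime to $\ell$ with the following property. If $f(z)=\sum_{j<J}f_jz^j$ has coefficients $f_j\in\Z^{d-1}$ of norm at most $H$, then
\[
\frac{\theta f(T)}{T^J}\equiv\frac{f(3)}{3^J}+\eps\pmod{\Z^{d-1}}\qquad\text{for some $\eps$ with }\|\eps\|\le\frac{2JH}{T}.
\]
\end{Lem}

\begin{proof}
Put $c_j=\lfloor3^{j-J}T\rfloor$ and $\theta_0=\sum_{j<J}c_jT^{J-1-j}$. For $0\le j<J$, both $3^{j-J}$ and the fractional part of $\theta_0T^{j-J}$ lie in $[c_j/T,(c_j+1)/T)$. Choose $\theta\in\{\theta_0,\theta_0+1\}$ prime to $\ell$. Then $\theta T^{j-J}$ is within $2/T$ of $3^{j-J}$ modulo $1$. Multiply by $f_j$ and sum over $j$.
\end{proof}

\section{Construction of resetting matrices}

We now prove the deterministic statement on which both theorems rest.

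\begin{Prop}[Reset]\label{prop:reset}
Let $n,r\ge1$ be integers and let $R\ge n$. For $1\le i,s\le r$, let $w_i,y_s,y_s'\in G$ satisfy
\[
n\log\|w_i\|\le R,\qquad\log\|y_s\|\le R,\qquad\log\|y_s'\|\le R.
\]
Then there are $\tilde w_i,\tilde y_s\in G$ and $\sigma\in\SL_d(\Z)$ with
\[
\|\tilde w_i-w_i\|\le e^{-R},\qquad\|\tilde y_s-y_s\|\le e^{-R},\qquad\log\|\sigma\|\ll r^4n^6R^3,
\]
such that for every $s$, and every word $W$ of length at most $n$ in $\tilde w_1,\dots,\tilde w_r,\sigma$,
\begin{equation}\label{eq:reset}
\sigma\,W\,\tilde y_s\,\Z^d\in U(e^{-R})\,y_s'\,\Z^d.
\end{equation}
\end{Prop}

\begin{proof}
Let $\eta=e^{-cR}$, where $c=c(d)\ge d$ is a large constant fixed at the end. In bounds of the form $O(\eta)$ or $e^{O(R)}\eta$, the implied constants do not depend on $c$. The other implied constants may depend on it.

We treat $W$ as a formal word. Let $\ii=(i_1,\dots,i_j)$ list the indices of its letters $\tilde w_i$, from left to right, so that $0\le j\le n$. Steps 1 and 2 are carried out for each pair $(y,y')=(y_s,y_s')$, and we omit the index $s$ there.

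\medskip
\emph{Step 1: the lattice that cancels a word.}
Apply Lemma \ref{lem:code} with $P=cR$. Let $B_i$, $B_y$, $B_{y'}$ and $B_I$ be codes of $w_i^{-1}$, $y$, $y'$ and $I$. Put $B_\ii=B_{i_j}\cdots B_{i_1}$, and define $J$ by $3^J=q^{n+1}$, so that $J\ll nR$.

Every code is congruent to $E_{dd}$ modulo $3$. Hence there are $\alpha,\alpha'\in\{0,\dots,3^J-1\}^{d-1}$ such that, modulo $3^J$,
\[
B_yB_I^ne_d\sim(\alpha,1),\qquad B_{y'}B_I^ne_d\sim(\alpha',1).
\]
The vector $B_\ii B_{y'}B_I^ne_d$ lies in $B_\ii B_{y'}B_I^{n-j}\Z^d$, and this matrix is a product of $n+1$ codes. So the last part of Lemma \ref{lem:code} gives
\begin{equation}\label{eq:cancel}
L_{3^J}(\alpha,1)=B_yB_I^n\,\Z^d,\qquad L_{3^J}\big(B_\ii(\alpha',1)\big)=B_\ii B_{y'}B_I^{n-j}\,\Z^d.
\end{equation}

\medskip
\emph{Step 2: replacing the prime $3$ by a variable.}
Since $B_i\equiv D_3\bmod3$, the matrix polynomial
\[
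B_i(z)=D_3+z\,(B_i-D_3)/3
\]
has integer coefficients. It satisfies $B_i(3)=B_i$ and $B_i(0)=D_3$. Put $B_\ii(z)=B_{i_j}(z)\cdots B_{i_1}(z)$, and let
\[
K=dnJ,\qquad\tau=\begin{pmatrix}3^KI_{d-1}&\alpha'\\0&1\end{pmatrix}.
\]
Let $W(z)$ be the product obtained from $W$ by replacing each $\tilde w_i$ by $\adj B_i(z)$ and each $\sigma$ by $\tau$. Define two vectors in $\Z[z]^d$ by
\[
\Phi=W(z)\,(\alpha,1),\qquad V=B_\ii(z)\,\tau\,\Phi.
\]
Write $\Phi=(\Phi',\Phi_d)$ and $V=(V',V_d)$, separating the last coordinate. At $z=0$, the last rows of $\adj B_i(z)$, $B_i(z)$ and $\tau$ are $(0,\dots,0,3^{d-1})$, $(0,\dots,0,1)$ and $(0,\dots,0,1)$. Hence $\Phi_d(0)=V_d(0)=3^{(d-1)j}$.

Let $f_W(z)$ be the Taylor polynomial of degree less than $J$ of $V'/V_d$ at $0$. We claim that $f_W$ has integer coefficients and that
\begin{equation}\label{eq:at3}
(f_W(3),1)\sim B_\ii(\alpha',1)\pmod{3^J}.
\end{equation}
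The coefficient of $z^k$ in $1/\Phi_d$ lies in $\Phi_d(0)^{-k-1}\Z$. Since $K-(d-1)jJ\ge J$, the coefficients of $3^K\Phi'/\Phi_d$ of degree less than $J$ are integer multiples of $3^J$. Therefore, modulo $z^J$, the vector
\[
\tau\Phi/\Phi_d=(\alpha'+3^K\Phi'/\Phi_d,\,1)
\]
has integer coefficients and is congruent to $(\alpha',1)$ modulo $3^J$. Multiplying it by $B_\ii(z)$ gives $V/\Phi_d$. The last coordinate of this vector is $1$ modulo $z$, so it is a unit of $\Z[z]/(z^J)$. Thus $f_W$ has integer coefficients. Applying the ring homomorphism $\Z[z]/(z^J)\to\Z/3^J\Z$ given by $z\mapsto3$ yields \eqref{eq:at3}.

We also need the size of $f_W$. Let $\|\cdot\|_1$ be the sum of the norms of the coefficients of a polynomial; it is submultiplicative. The vector $V$ is a product of at most $2n+2$ factors, each of norm $e^{O(n^2R)}$, so $\log\|V\|_1\ll n^3R$. As $V_d(0)\ge1$, induction on $k$ bounds the coefficient of $z^k$ in $1/V_d$ by $\|V_d\|_1^k$. So the coefficients of $f_W$ have norm at most $\|V\|_1^J$. We may therefore fix $H\ge1$, with
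\[
\log H\ll n^4R^2,
\]
that bounds $\|\alpha\|$ and the coefficients of $f_W$, for all $W$ and all $s$.

\medskip
\emph{Step 3: the moduli.}
Let $\ell_1,\dots,\ell_r$ be the first $r$ primes other than $3$. Let $T_s$ be the least power of $\ell_s$ exceeding $3^JJH/\eta$. Put $Q_s=T_s^J$ and $Q=Q_1\cdots Q_r$. Then $Q\ge1/\eta$ and $\log Q\ll r^2n^5R^3$.

Let $\theta_s$ be given by Lemma \ref{lem:base} for $T_s$. Only its class modulo $Q_s$ matters, so we may assume that $0\le\theta_s<Q$ and $\theta_s\equiv1\bmod Q/Q_s$. Define the integer matrix
\[
A_s=\diag\big(1+3^JQ^2/Q_s,\ \dots,\ 1+3^JQ^2/Q_s,\ \theta_s+Q^2\big).
\]
Its determinant is prime to $Q$, and $A_s\equiv\diag(1,\dots,1,\theta_s)\bmod Q_s$. Moreover $A_sD_{Q_s}$ is a positive multiple of $D_\lambda D_{3^J}$, where
\[
\lambda=\frac{Q^2+3^{-J}Q_s}{Q^2+\theta_s},\qquad|\lambda-1|\le\frac1Q\le\eta.
\]

Let $f$ be a polynomial of degree less than $J$, with coefficients in $\Z^{d-1}$ of norm at most $H$. By \eqref{eq:horo} and Lemma \ref{lem:base}, there is $\eps$ with $\|3^J\eps\|\le2\eta$ such that
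\[
A_sL_{Q_s}(\theta_sf(T_s),1)=A_sD_{Q_s}\,u_\eps\,u_{f(3)/3^J}\,\Z^d.
\]
Since $D_{3^J}u_\eps=u_{3^J\eps}D_{3^J}$, this gives
\begin{equation}\label{eq:transfer}
\big[A_sL_{Q_s}(\theta_sf(T_s),1)\big]=h\,\big[L_{3^J}(f(3),1)\big]\quad\text{for some }h\in U(O(\eta)),
\end{equation}
namely for $h=\overline{D_\lambda}\,u_{3^J\eps}$.

\medskip
\emph{Step 4: the perturbations and the matrix $\sigma$.}
By the Chinese remainder theorem, there are integer matrices $M_i$ such that
\[
M_i\equiv\adj B_i(T_s)\pmod{Q_s}\ \text{ for all }s,\qquad M_i=Q^2w_i+O(Q).
\]
We have $\|Q^{-2}M_i-w_i\|=O(\eta)$. So $\det M_i>0$ if $c$ is large, and $\tilde w_i:=\overline{M_i}$ is within $e^{O(R)}\eta$ of $w_i$. Also $\det B_i(T_s)\equiv3^{d-1}\bmod\ell_s$, so $\det M_i$ is prime to $Q$.

For the pair $s$, apply \eqref{eq:transfer} to the constant polynomial $\alpha$ and use \eqref{eq:cancel}. This gives a matrix $\tilde y_s=h\,\overline{B_y}\,\overline{B_I}^{\,n}$ such that
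\begin{equation}\label{eq:start}
\tilde y_s\Z^d=\big[A_sL_{Q_s}(\theta_s\alpha,1)\big].
\end{equation}
By \eqref{eq:product} and $n\le R$, it is within $e^{O(R)}\eta$ of $y_s$.

Now let
\[
\Delta=\prod_s\det A_s\cdot\prod_i(\det M_i)^n.
\]
This integer is prime to $Q$, and $\log\Delta\ll rn\log Q$. Let $\tau_s$ be the matrix $\tau$ of the pair $s$. Then $3^{-(d-1)nJ}\tau_s$ defines an element of $\SL_d(\Z/Q_s\Z)$. By Lemma \ref{lem:gauss}, it lifts to an element of $\SL_d(\Z)$ that is trivial modulo $\Delta Q/Q_s$ and has norm at most $(Q\Delta)^m$. Let $\sigma$ be the product of these $r$ lifts. Then
\[
\sigma\equiv I\pmod\Delta,\qquad\sigma\sim\tau_s\pmod{Q_s}\ \text{ for all }s,\qquad\log\|\sigma\|\ll r^4n^6R^3.
\]

\medskip
\emph{Step 5: proof of \eqref{eq:reset}.}
Fix $s$ and $W$. Let $W_\Z$ be the integer matrix obtained from $W$ by replacing each $\tilde w_i$ by $M_i$, and put $M_\ii=M_{i_1}\cdots M_{i_j}$. The determinant of each matrix $M_{i_k}\cdots M_{i_j}A_s$, including $A_s$ itself, divides $\Delta$. So Lemma \ref{lem:commute} lets us move every occurrence of $\sigma$ to the right, starting with the rightmost one. We obtain
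\[
\sigma W_\Z A_s=M_\ii A_s\,\gamma\qquad\text{for some }\gamma\in\SL_d(\Z).
\]
By \eqref{eq:start}, it follows that
\begin{equation}\label{eq:right}
\sigma W\tilde y_s\Z^d=\big[M_\ii A_s\,L_{Q_s}\big(\gamma(\theta_s\alpha,1)\big)\big].
\end{equation}

We compute the vector $\gamma(\theta_s\alpha,1)$ modulo $Q_s$. We have
\[
A_s(\theta_s\alpha,1)\sim(\alpha,1),\qquad\sigma W_\Z\sim\tau_sW(T_s),\qquad M_\ii^{-1}\sim B_\ii(T_s).
\]
Hence $\gamma(\theta_s\alpha,1)\sim A_s^{-1}V(T_s)$. The ring homomorphism $\Z[1/3][z]/(z^J)\to\Z/Q_s\Z$ given by $z\mapsto T_s$ shows that $V(T_s)\sim(f_W(T_s),1)$. Therefore
\[
\gamma(\theta_s\alpha,1)\sim(\theta_sf_W(T_s),1)\pmod{Q_s}.
\]
Insert this in \eqref{eq:right}, and apply \eqref{eq:transfer}, \eqref{eq:at3} and \eqref{eq:cancel} in turn. For some $h\in U(O(\eta))$ we get
\[
\sigma W\tilde y_s\Z^d=\tilde w_{i_1}\cdots\tilde w_{i_j}\;h\;\overline{B_{i_j}}\cdots\overline{B_{i_1}}\;\overline{B_{y'}}\;\overline{B_I}^{\,n-j}\,\Z^d.
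\]
Each factor on the right is within $e^{O(R)}\eta$ of the corresponding factor of
\[
w_{i_1}\cdots w_{i_j}\;I\;w_{i_j}^{-1}\cdots w_{i_1}^{-1}\;y'_s\;I^{n-j}=y'_s.
\]
There are at most $2n+2$ factors here, and the product of their norms is at most $e^{(d+1)R}$. By \eqref{eq:product}, the matrix above lies in $U(e^{O(R)}\eta)\,y_s'$. Finally, choose $c$ so large that every bound $e^{O(R)}\eta$ in this proof is at most $e^{-R}$.
\end{proof}

\section{Construction of the counterexamples}

We apply Proposition \ref{prop:reset} at a sequence of scales to define $\mu$, and then prove the two theorems.

\subsection{The measure}

Let $\kappa$ be any probability measure on $G$ with finite support $F$. Let $(g_k)_{k\ge1}$ be a dense sequence in $G$ with $\log\|g_k\|\le k$. Fix an integer $n_0$, large in terms of $d$ and $F$, and put
\[
n_k=n_{k-1}^7,\qquad R_k=n_k^4=n_{k-1}^{28},\qquad\rho_k=e^{-R_k/2}\qquad(k\ge1).
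\]

We construct countably many \emph{letters}, each with a level and with a value in $G$ that is modified at every stage. The letters of level $0$ have the elements of $F$ as initial values. There are two letters of level $k\ge1$. Their initial values are $g_k$ and a matrix $\sigma_k$ produced at stage $k$. We also construct matrices $y_\omega\in G$ indexed by finite binary strings $\omega$, starting from $y_\emptyset=I$. We write $\omega|k$ for the first $k$ digits of $\omega$.

At stage $k\ge1$, we apply Proposition \ref{prop:reset} with $n=n_k$, $R=R_k$ and $r=r_k:=|F|+2^{k+1}$ to the following data, padded with copies of the identity.
\begin{itemize}
\item The matrices $w_i$ are $g_k$ and the current values of the letters of level less than $k$. We call these letters the \emph{inputs} of stage $k$.
\item There is one pair $(y^\circ_\omega,y'_\omega)$ for each $\omega\in\{0,1\}^k$. Its entries are
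\[
y_\omega^\circ=(I+\omega_k\rho_kE_{12})\,y_{\omega|k-1},\qquad
y'_\omega=\begin{cases}y^\circ_\omega&\text{if }\omega_1=0,\\ \diag(e^{-R_k},e^{R_k},1,\dots,1)&\text{if }\omega_1=1.\end{cases}
\]
\end{itemize}
The matrices $\tilde w_i$ become the new values of the inputs. We let $y_\omega$ be the perturbation of $y^\circ_\omega$, and $\sigma_k$ the matrix $\sigma$, given by the proposition.

Let us check the hypotheses by induction. For large $n_0$, stage $k$ gives $\log\|\sigma_k\|\ll r_k^4n_k^{18}$, hence $\log\|\sigma_k\|\le n_k^{19}-1$. Each letter moves by less than $1$ in total. So every value $w$ ever taken by an input of stage $k$ satisfies
\begin{equation}\label{eq:size}
\log\|w\|\le n_{k-1}^{19},\qquad\text{and so}\qquad n_k\log\|w\|\le n_{k-1}^{26}\le R_k/3.
\end{equation}
The matrices $y_\omega$ and $y_\omega^\circ$ stay within $O(\rho_1)$ of $I$. Thus the proposition applies at every stage.

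The values of each letter converge, and the limits also satisfy \eqref{eq:size}. From now on each letter stands for its limit value. We write $\hat g_k$ and $\hat\sigma_k$ for the two letters of level $k$.

For $\omega\in\{0,1\}^\N$, put $y_\omega=\lim_ky_{\omega|k}$ and $x_\omega=y_\omega\Z^d$. Then
\begin{equation}\label{eq:points}
\|y_\omega-y_{\omega|k}\|\ll\rho_{k+1},\qquad\|y_\omega-y^\circ_{\omega|k}\|\ll e^{-R_k}=\rho_k^2.
\end{equation}
If $\omega$ and $\omega'$ first differ at the $k$-th digit, then $\|y^\circ_{\omega|k}-y^\circ_{\omega'|k}\|\ge\rho_k/2$. So the $y_\omega$ are pairwise distinct. They are all close to $I$, so the $x_\omega$ are pairwise distinct as well.

Put $p_k=n_{k-1}^{-3/4}$. Give weight $p_k$ to $\hat\sigma_k$ and weight $2^{-k}p_k$ to $\hat g_k$. Distribute the remaining mass over the letters of level $0$ in proportion to $\kappa$. This defines $\mu$.

Since $\hat g_k-g_k\to0$, the atoms of $\mu$ are dense in $G$. Letters of level $k$ have $\log\|w\|\le n_k^{19}=n_{k-1}^{133}$, so for $p=1/200$ we have
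\[
\int(\log\|g\|)^p\,d\mu(g)\le n_0^{19p}+2\sum_{k\ge1}n_{k-1}^{133p-3/4}<\infty.
\]
Also $\mu\to\kappa$ weakly as $n_0\to\infty$, which gives the density assertion made after Theorem \ref{thm:escape}.

The resetting property survives the later perturbations.

\begin{Lem}\label{lem:limit}
Let $k\ge1$ and $\omega\in\{0,1\}^\N$. Let $W$ be a product of at most $n_k$ letters of level at most $k$. Then
\[
\hat\sigma_kW\,U(\rho_{k+1})\,x_\omega\subset U(3e^{-R_k})\,y'_{\omega|k}\Z^d.
\]
If $\omega_1=0$, the right-hand side is contained in $U(\rho_k)\,x_\omega$.
\end{Lem}

\begin{proof}
Let $h\in U(\rho_{k+1})$. Let $W^{(k)}$ be the word $W$ evaluated with the values that the letters have at the end of stage $k$. The factors of $\hat\sigma_kWh\,y_\omega$ are within $O(\rho_{k+1})$ of those of $\sigma_kW^{(k)}I\,y_{\omega|k}$, and the product of their norms is $e^{O(n_k^{20})}$. Since $R_{k+1}=n_k^{28}$, estimate \eqref{eq:product} gives
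\[
\hat\sigma_kWh\,y_\omega\in U(e^{-R_k})\,\sigma_kW^{(k)}y_{\omega|k}.
\]
The first claim now follows from \eqref{eq:reset}, and the second from \eqref{eq:points}.
\end{proof}

We realize $(\gamma_n)$ as an i.i.d.\ sequence of letters. Let $t_k$ be the first time at which the letter $\hat\sigma_k$ occurs.

\begin{Lem}[Records]\label{lem:records}
Almost surely there is $k_0$ such that, for all $k\ge k_0$, we have $t_k\le n_{k-1}$ and all letters before time $t_k$ have level less than $k$. In particular, $t_k<t_{k+1}$ for $k\ge k_0$.
\end{Lem}

\begin{proof}
The probability that $t_k>n_{k-1}$ is at most $\exp(-n_{k-1}^{1/4})$. The probability that the first letter of level at least $k$ is not $\hat\sigma_k$ is at most $2^{-k}+2\sum_{j>k}p_j/p_k$. Both bounds are summable in $k$, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stationary}}

Give $X$ the metric induced by a right-invariant Riemannian metric on $G$. It is complete, and for small $\rho$ the compact sets $U(\rho)z$ have diameter $O(\rho)$, uniformly in $z\in X$. Fix $\omega$ with $\omega_1=0$, and write $x=x_\omega$.

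\medskip
\emph{Convergence.}
We work on the event of Lemma \ref{lem:records}. We claim that
\begin{equation}\label{eq:nested}
\gamma_{t_k}\cdots\gamma_n\,x\in U(\rho_k)\,x\qquad\text{whenever }k\ge k_0\text{ and }n\ge t_k.
\end{equation}
Fix $n$. Recall that $\gamma_{t_k}=\hat\sigma_k$, that $t_{k+1}\le n_k$, and that the letters before time $t_{k+1}$ have level at most $k$. If $t_k\le n<t_{k+1}$, then \eqref{eq:nested} is a case of Lemma \ref{lem:limit}. If $n\ge t_{k+1}$ and \eqref{eq:nested} holds for $k+1$, then Lemma \ref{lem:limit} with $W=\gamma_{t_k+1}\cdots\gamma_{t_{k+1}-1}$ gives it for $k$. The claim follows by downward induction on $k$.

Put $W_k=\gamma_1\cdots\gamma_{t_k-1}$. For $k\ge k_0$, this is a product of fewer than $n_{k-1}$ letters of level less than $k$. By \eqref{eq:size}, $\|W_k\|\|W_k^{-1}\|\le\exp(d\,n_{k-1}^{20})\le e^{R_k/6}$. So for $n\ge t_k$,
\begin{equation}\label{eq:cover}
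\gamma_1\cdots\gamma_nx\in W_kU(\rho_k)\,x\subset U(e^{-R_k/3})\,W_kx.
\end{equation}
Hence $\gamma_1\cdots\gamma_nx$ converges almost surely to a random point $Z$, which lies in the sets \eqref{eq:cover} for all $k\ge k_0$. Let $\nu_\omega$ be the law of $Z$. The identity $Z(\gamma_1,\gamma_2,\dots)=\gamma_1Z(\gamma_2,\gamma_3,\dots)$ shows that $\nu_\omega$ is stationary. This proves (2).

\medskip
\emph{Dimension and non-invariance.}
For $k\ge k_0$, the matrix $W_k$ belongs to a deterministic set with at most $(r_k+1)^{n_{k-1}}=e^{o(R_k)}$ elements. By \eqref{eq:cover}, there are therefore deterministic sets $Y_k\subset X$, each a union of $e^{o(R_k)}$ sets of diameter $O(e^{-R_k/3})$, such that almost surely $Z\in Y_k$ for all large $k$. The set $\bigcup_l\bigcap_{k\ge l}Y_k$ carries $\nu_\omega$ and has Hausdorff dimension zero. In particular $\nu_\omega$ is not the Haar measure. Since $\mu$ has support $G$, the measure $\nu_\omega$ is not invariant under this support.

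Suppose that $\nu_\omega$ has atoms. Those of maximal mass form a finite set. By stationarity, this set is preserved by every atom of $\mu$, hence by $G$. This is impossible, so (1) holds.

\medskip
\emph{Ergodicity.}
The conditional law of $Z$ given $\gamma_1,\dots,\gamma_n$ is $\gamma_1\cdots\gamma_n\nu_\omega$. By martingale convergence, it tends to $\delta_Z$ almost surely. Let $\nu'$ be a stationary probability measure with $\nu'\le C\nu_\omega$ for some $C$. Then $\gamma_1\cdots\gamma_n\nu'\to\delta_Z$ as well, and taking expectations gives $\nu'=\nu_\omega$. So $\nu_\omega$ is extremal.

\medskip
\emph{Uncountability.}
For $k\ge k_0$ we have $Z\in W_{k+1}U(\rho_{k+1})x$, so Lemma \ref{lem:limit} gives $\hat\sigma_kZ\in U(\rho_k)x$. Thus $\hat\sigma_k\nu_\omega\to\delta_{x_\omega}$ as $k\to\infty$. The points $x_\omega$ are pairwise distinct, and hence so are the measures $\nu_\omega$ with $\omega_1=0$. \qed

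\subsection{Proof of Theorem \ref{thm:escape}}

Let $S$ be the set of points $g\,x_\omega$, where $g$ is a letter and $\omega_1=1$. It is uncountable, and it is dense because the letters are dense in $G$.

We again work on the event of Lemma \ref{lem:records}. Fix $g\,x_\omega\in S$. Let $n$ be so large that $t_k\le n<t_{k+1}$ for some $k\ge k_0$ exceeding the level of $g$. Each of the words
\[
\gamma_1\cdots\gamma_n\,g\qquad\text{and}\qquad\gamma_n\cdots\gamma_1\,g
\]
has at most $n_k$ letters, all of level at most $k$, and contains $\hat\sigma_k$. Cut it at the leftmost occurrence of $\hat\sigma_k$ to write it as $W'\hat\sigma_kW$. All letters of $W'$ are inputs of stage $k$, so $\|W'\|\le e^{R_k/3}$ by \eqref{eq:size}.

By Lemma \ref{lem:limit}, the lattice $\hat\sigma_kWx_\omega$ contains a non-zero vector of length at most $2e^{-R_k}$. Therefore
\[
\delta(W'\hat\sigma_kWx_\omega)\le2e^{-2R_k/3}\le e^{-n_k}\le e^{-n}.
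\]
The last assertion of the theorem follows from Mahler's criterion and dominated convergence. \qed

\end{document}
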